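\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{quest}[theo]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\title{Partitioning a triangle-free planar graph into a forest and a
  linear forest: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph has an $(\F,\F_d)$-partition if its vertices can be split
  between two induced forests, the second of maximum degree at most
  $d$. Dross, Montassier and Pinlou proved that triangle-free planar
  graphs have such a partition with $d=5$. Feghali and \v{S}\'amal
  lowered the bound to $3$, and Liu and Xu to $2$. We give a short,
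  self-contained proof for $d=2$, and hence for all three results.
  Apart from removing vertices of degree at most two and cutting along
  short cycles, it uses a single reduction, the identification of two
  vertices of a face.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Given graph classes
$\mathcal{G}_1,\dots,\mathcal{G}_k$, a
\emph{$(\mathcal{G}_1,\dots,\mathcal{G}_k)$-partition} of a graph splits
its vertex set into $k$ possibly empty parts, the $j$th of which induces
a member of $\mathcal{G}_j$. We write
\begin{itemize}
\item $\F$ for the forests,
\item $\F_d$ for the forests in which no degree exceeds $d$ (the members
  of $\F_2$ are the \emph{linear forests}),
\item $\I=\F_0$ for the edgeless graphs.
\end{itemize}

Planar graphs have $(\F_2,\F_2,\F_2)$-partitions by a theorem of
Poh~\cite{Poh}, but need not have $(\F,\F)$-partitions~\cite{CK}. Those
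of girth at least $5$ have $(\I,\F)$-partitions, as shown by Borodin and
Glebov~\cite{BG} and again by Kawarabayashi and Thomassen~\cite{KT}.

Triangle-free planar graphs lie between these two classes. They are
$3$-degenerate, so an $(\F,\F)$-partition can be found greedily. It is
conjectured that they have $(\I,\F)$-partitions~\cite{KT,RW}, which
would strengthen Gr\"otzsch's theorem~\cite{Gr}. Dross, Montassier and
Pinlou~\cite{DMP} asked how close to this one can get.

\begin{quest}[\cite{DMP}]\label{q}
  For which $d$ do all triangle-free planar graphs have an
  $(\F,\F_d)$-partition?
\end{quest}

The main theorem of~\cite{DMP} says that $d=5$ suffices. This was
improved to $d=3$ by Feghali and \v{S}\'amal~\cite{FS}, and to $d=2$ by
Liu and Xu~\cite{LX}. Our contribution is a simpler proof of the last
statement, which contains the other two since
$\F_2\subset\F_3\subset\F_5$.

\begin{theo}[Liu and Xu~\cite{LX}]\label{main}
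  If $G$ is planar and triangle-free, then $G$ has an
  $(\F,\F_2)$-partition. In particular, it has an
  $(\F,\F_5)$-partition.
\end{theo}

One cannot bound the degree in both parts, by a construction of
Montassier and Ochem~\cite{MO}.

The proof in~\cite{DMP} combines six reducible configurations with five
steps of discharging. The proofs in~\cite{FS,LX} follow the method
of~\cite{KT}. Their induction carries a precoloured path on an outer
boundary of arbitrary length, together with an independent set $Q$ of
boundary vertices that must go into the unrestricted forest. They treat
cut vertices, chords, paths of length two across the graph and
separating $4$-cycles, and then examine the patterns that the path and
$Q$ can form along the boundary.

Here the outer cycle always has length at most $5$. All we require of
its precolouring is that the set $Z$ of vertices kept out of the
unrestricted forest has one, two or three elements. This requirement is
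inherited by every cycle of length at most $5$ that meets $Z$, so one
gluing argument is enough. The neighbourhood of $Z$ takes the place of
$Q$, and we never have to distinguish between precolourings or boundary
patterns.

Several ingredients are borrowed. Condition (a) in Section~\ref{proofmain}
is condition (G2) of~\cite{FS}, and (c) plays the role of their
restriction (G3) on monochromatic paths. The distinguished vertex in (b)
is condition (C5) of~\cite{LX}. Leaving one neighbour of a removed vertex
unconstrained is an idea of~\cite{FS}, and making it the next
distinguished vertex is an idea of~\cite{LX}. Precolouring a short outer
cycle and identifying two vertices of a face are classical in proofs of
Gr\"otzsch's theorem (see~\cite{Th}, and the folding lemma
of~\cite{KZ}).

Table~\ref{tab} lists the bounds for Question~\ref{q} with their
methods. Section~\ref{proofmain} contains the whole proof and relies on
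none of the results quoted above.

\begin{table}[ht]
  \centering
  \begin{tabular}{|l|l|l|}
    \hline
    Partition & Method & Source \\ \hline
    $(\F,\F_5)$ & Discharging & Dross, Montassier and Pinlou~\cite{DMP} \\
    $(\F,\F_3)$ & Precoloured path and set $Q$ & Feghali and \v{S}\'amal~\cite{FS} \\
    $(\F,\F_2)$ & Precoloured path and set $Q$ & Liu and Xu~\cite{LX} \\
    $(\F,\F_2)$ & Short outer cycle, identification & Section~\ref{proofmain} \\ \hline
  \end{tabular}
  \caption{Partitions of triangle-free planar graphs.}\label{tab}
\end{table}

\subsection*{Notation}

For a set $S$ of vertices of $G$, the subgraphs induced by $S$ and by
its complement are $G[S]$ and $G-S$. The set of neighbours of $v$ in $G$
is $N(v)$. A graph \emph{prunes to} a subgraph $H$ if $H$ can be reached
from it by deleting vertices one at a time, each having degree at most
$1$ when it is deleted. Pruning never deletes a vertex that lies on a
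cycle.

Plane graphs need not be connected. A vertex is \emph{inner} if it is
not incident with the outer face. A vertex \emph{sees} a vertex $z$ if
some face is incident with both, and it sees a set if it sees one of its
elements. Deleting other vertices preserves this relation. The words
\emph{inside} and \emph{outside} a cycle exclude the cycle itself.

A cycle is \emph{short} if its length is $4$ or $5$. In a triangle-free
graph, short cycles have no chords.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

An \emph{instance} is a triple $(G,Z,x)$, where $G$ is a triangle-free
plane graph whose outer face is bounded by a short cycle $C$, the set
$Z\subseteq V(C)$ satisfies $1\le |Z|\le 3$, and $x$ is a vertex that
sees $Z$. A set $L$ of inner vertices is \emph{good} for this instance
if
\begin{enumerate}
\item[(a)] no edge joins $L$ to $Z$;
\item[(b)] $G[L]$ is a linear forest, and if $x\in L$, then $x$ has at
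  most one neighbour in $L$;
\item[(c)] $G-(Z\cup L)$ prunes to $C-Z$.
\end{enumerate}
Any vertex of the outer cycle can serve as the distinguished vertex $x$.
We make such a choice whenever the vertex we name is absent from the
graph under consideration.

\begin{theo}\label{ext}
  Every instance has a good set.
\end{theo}

To deduce Theorem~\ref{main}, draw the given graph $H$ inside a new
$4$-cycle $C$, choose $x\in V(C)$, and put $Z=\{x\}$. If $L$ is good,
then $H[L]$ is a linear forest by (b), and $H-L$ is a forest by (c).

Suppose that Theorem~\ref{ext} is false. Among the instances with no
good set, choose $(G,Z,x)$ with as few vertices as possible and, subject
to this, with as many edges as possible. Let $C$ be its outer cycle. We
have $G\ne C$, as otherwise the empty set is good.

\begin{lemm}\label{deg}
  Every inner vertex has degree at least $3$.
\end{lemm}

\begin{proof}
  Suppose an inner vertex $v$ has degree at most $2$, and let $L$ be
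  good for $(G-v,Z,x)$. If $v$ has no neighbour in $Z\cup L$, then
  $L\cup\{v\}$ is good for $(G,Z,x)$. Otherwise $v$ has degree at most
  $1$ in $G-(Z\cup L)$, so it can be pruned first, and $L$ is good for
  $(G,Z,x)$.
\end{proof}

\begin{lemm}\label{sep}
  Every short cycle $K\ne C$ that meets $Z$ bounds a face.
\end{lemm}

\begin{proof}
  Suppose not. Since $K$ has no chord, some vertex lies inside $K$, and
  some vertex of $C$ lies outside $K$. Obtain $G_1$ from $G$ by deleting
  the vertices inside $K$, and $G_2$ by deleting those outside $K$. By
  minimality, $(G_1,Z,x)$ has a good set $L_1$.

  Put $Z_2=V(K)\cap(Z\cup L_1)$. This set meets $Z$. If it had four or
  more vertices, it would induce a connected subgraph of $K$, so by (a)
  it would be contained in $Z$, which is too small. Thus
  $1\le|Z_2|\le3$. If $x$ is inside $K$, then any vertex of $Z$ that it
  sees lies on $K$, hence in $Z_2$, and we put $x_2=x$. Otherwise choose
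  $x_2$ on $K$. By minimality, $(G_2,Z_2,x_2)$ has a good set $L_2$.

  No vertex of $L_2$ has a neighbour in $Z\cup L_1$, since such a
  neighbour would be in $Z_2$. Hence $L=L_1\cup L_2$ satisfies (a) and
  (b). The deletions that prune $G_2-(Z_2\cup L_2)$ to $K-Z_2$ involve
  only vertices inside $K$, so they also prune $G-(Z\cup L)$ to
  $G_1-(Z\cup L_1)$. The latter prunes to $C-Z$. So $L$ is good, a
  contradiction.
\end{proof}

The next two lemmas use the following fact about plane graphs.

\begin{obs}\label{two}
  If two distinct cycles bound faces and both contain a path $uvw$, then
  $v$ has degree $2$.
\end{obs}

Indeed, the two faces fill the two angles at $v$ between the edges $vu$
and $vw$.

Call a vertex \emph{free} if it is inner, sees $Z$, and has no neighbour
in $Z$.

\begin{lemm}\label{free}
  There is a free vertex.
\end{lemm}

\begin{proof}
  Let $W$ be the set of inner vertices that see $Z$. Since $G\ne C$ and
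  $C$ has no chord, every bounded face is incident with an inner vertex,
  so $W\neq\emptyset$. Suppose that every vertex of $W$ has a neighbour
  in $Z$.

  Let $v\in W$ be adjacent to $z\in Z$. If $v$ had a second neighbour
  $w$ on $C$, then $z$ and $w$ would be non-adjacent, and the path $zvw$
  would form a short cycle with each of the two arcs of $C$ between
  them. Both cycles would bound faces by Lemma~\ref{sep}, contradicting
  Observation~\ref{two} and Lemma~\ref{deg}. So all neighbours of $v$
  other than $z$ are inner. The neighbours just before and just after
  $z$ in the cyclic order around $v$ see $z$, and they are distinct by
  Lemma~\ref{deg}. Thus every vertex of $W$ has two neighbours in $W$,
  and $G[W]$ contains a cycle $K$.

  As $|V(K)|\ge4>|Z|$, two vertices $u,v$ of $K$ are adjacent to the
  same $z\in Z$. The two neighbours $s,t$ of $u$ on $K$ are not adjacent
  to $z$, so they differ from $v$, and each has a neighbour on the path
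  $C-z$. This gives a path from $s$ to $t$ through $C-z$, disjoint from
  the path $uzv$. Both paths run outside $K$, and their ends occur on
  $K$ in the order $u,s,v,t$. This is impossible in the plane.
\end{proof}

If $x$ is not free, then it belongs to no set of inner vertices
satisfying (a), so the requirement on $x$ in (b) is void. In that case
the instance still has no good set when $x$ is replaced by a free
vertex. We may therefore assume that $x$ is free.

Fix a vertex $z\in Z$ that $x$ sees. Call a vertex $y\in N(x)$
\emph{bad} if $y$ and $z$ have a common neighbour. A bad vertex is not
adjacent to $z$, since $G$ is triangle-free.

\begin{lemm}\label{bad}
  There is at most one bad vertex.
\end{lemm}

\begin{proof}
  The vertices $x$ and $z$ have a common neighbour $a$. Otherwise,
  drawing the edge $xz$ in their common face would give an instance with
  more edges, and a good set for it would be good for $(G,Z,x)$. The
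  degree of $a$ is at least $3$: this is Lemma~\ref{deg} if $a$ is
  inner, and otherwise $a$ is adjacent to $x$ and to two vertices of
  $C$.

  Let $y$ be bad, and let $q$ be a common neighbour of $y$ and $z$. As
  $G$ is triangle-free and $x\notin N(z)$, the vertices $z,a,x,y,q$ are
  distinct. They form a $5$-cycle, which differs from $C$ because $x$ is
  inner, and so bounds a face by Lemma~\ref{sep}. Two bad vertices would
  give two distinct such cycles through the path $zax$, contradicting
  Observation~\ref{two}.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.85,
      v/.style={circle,draw,fill=white,inner sep=1.3pt}]
    \begin{scope}
      \node[v,label=below:$z$] (z) at (0,0) {};
      \node[v,label=right:$a$] (a) at (1.3,0.7) {};
      \node[v,label=above left:$x$] (x) at (0.8,2) {};
      \node[v,label=left:$y$] (y) at (-0.8,2) {};
      \node[v,label=left:$q$] (q) at (-1.3,0.7) {};
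      \node[v] (u) at (1,3) {};
      \node[v] (w) at (2,2.6) {};
      \draw (z)--(a)--(x)--(y)--(q)--(z);
      \draw (u)--(x)--(w);
    \end{scope}
    \draw[->] (2.9,1.3)--(3.9,1.3);
    \begin{scope}[xshift=6.5cm]
      \node[v,label=below:$z$] (z2) at (0,0) {};
      \node[v,label=right:$a$] (a2) at (1.3,0.7) {};
      \node[v,label=left:$y$] (y2) at (-0.8,2) {};
      \node[v,label=left:$q$] (q2) at (-1.3,0.7) {};
      \node[v] (u2) at (1,3) {};
      \node[v] (w2) at (2,2.6) {};
      \draw (a2)--(z2)--(q2)--(y2);
      \draw (u2)--(z2)--(w2);
      \draw[dashed] (z2)--(y2);
    \end{scope}
  \end{tikzpicture}
  \caption{From $G$ to $G'$ when there is a bad vertex $y$. The dashed
    edge is deleted.}\label{fig}
\end{figure}

We now identify $x$ with $z$ across their common face. The resulting
vertex keeps the name $z$, and we discard each edge from $x$ that
duplicates an edge at $z$. If there is a bad vertex $y$, we also delete
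the new edge $zy$, after which $y$ sees $z$ (Figure~\ref{fig}). Let $G'$
be the plane graph so obtained. Its outer cycle is $C$, and it consists
of $G-x$ with $z$ joined to all neighbours of $x$ that are not bad.

The graph $G'$ is triangle-free. Indeed, a triangle would have the form
$zuq$ with $uq\in E(G)$. As $N(x)$ and $N(z)$ are independent in $G$, we
may assume that $u\in N(x)$ and $q\in N(z)$. But then $u$ is bad, so
$zu$ is not an edge of $G'$.

By minimality, the instance $(G',Z,y)$ has a good set $L'$, where we take
$y=z$ if there is no bad vertex. We check that $L=L'\cup\{x\}$ is good
for $(G,Z,x)$.
\begin{enumerate}
\item[(a)] No edge of $G$ joins $L'$ to $Z$, because $G-x\subseteq G'$.
  No edge joins $x$ to $Z$, because $x$ is free.
\item[(b)] Every vertex of $N(x)\setminus\{y\}$ is adjacent to $z$ in
  $G'$, and so is not in $L'$. Hence $G[L]$ arises from the linear
  forest $G'[L']$ by adding $x$, either as an isolated vertex or as a
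  leaf attached to $y$. In the second case $y$ has degree at most $1$ in
  $G'[L']$. So $G[L]$ is a linear forest in which $x$ has degree at most
  $1$.
\item[(c)] The graph $G-(Z\cup L)$ equals $G'-(Z\cup L')$, which prunes
  to $C-Z$.
\end{enumerate}
This contradiction proves Theorem~\ref{ext}, and with it
Theorem~\ref{main}. \qed

\end{document}
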